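\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}

\begin{document}

\title{Deciding Algebraic Conjugacy for Two-Dimensional Linear Cellular Automata and Abelian Group Shifts}
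\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that algebraic conjugacy is decidable for two-dimensional linear cellular automata over a finite field, for one-dimensional additive cellular automata over any finite abelian group, and for all abelian group shifts on $\Z^2$. We first solve the isomorphism problem for finitely generated modules over a class of rings of positive characteristic and Krull dimension at most two. We then derive the three results from it, together with a solution of the conjugacy problem in $\GL_n(\F_q[x_1,x_2])$ and in $\GL_n(\F_q[x_1^{\pm1},x_2^{\pm1}])$ for every $n$.
\end{abstract}

\begin{keyword}
Linear Cellular Automata \sep Group Shifts \sep Conjugacy Problem \sep Module Isomorphism \sep Decidability
\end{keyword}

\maketitle

\section{Introduction}

We give an algorithm that decides whether two linear cellular automata (CA) on $\Z^2$ over a finite field are \emph{algebraically conjugate}, that is, conjugate by a continuous group isomorphism commuting with the shifts. In matrix terms, this solves the conjugacy problem in $\GL_n(\F_q[x_1^{\pm1},x_2^{\pm1}])$. The algorithm also decides algebraic conjugacy for additive CA on $\Z$ and for group shifts on $\Z^2$, over arbitrary finite abelian groups. All these results come from one theorem on isomorphism of modules (Theorem~\ref{main}).

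Conjugacy of general CA is undecidable already in dimension one~\cite{JK}, whereas many dynamical properties of group shifts and group CA are decidable~\cite{BK}. The conjugacy problem in $\GL_n(\Z)$ was solved by Grunewald~\cite{Gr}; see~\cite{EHO,BHJ} for practical algorithms and for lattices over orders. In positive characteristic, the closest result known to us is that of Grunewald and Iyudu~\cite{GI}, who treat $2\times2$ matrices over $\F_q[x]$. We allow every size and a second variable. The second variable brings two further obstructions: a determinant condition along a nonreduced curve, whose unit group is not finitely generated, and a second Chern class.

The proof of the module theorem is the bulk of the paper. It has three stages:
\begin{enumerate}
\item by a degree estimate, we decide whether a homomorphism of unipotent groups over $\F_p(t)$ takes a given value at an integral point;
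\item using this, we decide whether an ideal of an order over $\F_p[t]$ has a generator with prescribed determinant and prescribed congruence class;
\item we reduce the problem on a surface to finitely many problems of that kind, each followed by a freeness test for a projective module, and we carry out that test by class field theory.
\end{enumerate}
The passage from isomorphisms to generators of an ideal is the one used in~\cite{BHJ}, and the gluing in the third stage is Milnor patching. The elimination of leading terms in the first stage goes back to the work of Tits and Oesterl\'e on unipotent groups~\cite{Oe,CGP}. We claim no complexity bound.

\section{Basic notions}

Finitely generated commutative rings, and finitely generated modules over them, are given by finite presentations. The dimension of a prime ideal $\fp\subset C$ is the Krull dimension of $C/\fp$.

We use standard algorithms for kernels, $\Hom$, $\mathrm{Ext}$, annihilators and minimal primes~\cite{BCM}, and for normalization~\cite{SS}. We also use those for divisors, class groups and units of global function fields~\cite{He}, and for the radical and the simple factors of an algebra over $\F_p(t)$~\cite{IRS}. Singularities of surfaces are resolved by alternating normalization and blow-up~\cite{Li}. An object is found \emph{by search} when it is known to exist and the required property is semidecidable.

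Throughout, $p$ is a prime, $O=\F_p[t]$ and $F=\F_p(t)$. The degree of $a/b\in F$ is $\deg a-\deg b$, and the degree of a vector is the largest degree of its entries. All $F$-algebras considered are finite-dimensional. A \emph{lattice} in an $F$-algebra is a finitely generated $O$-submodule spanning it, and an \emph{order} is a lattice that is a subring. For a semisimple algebra with centre $K$, we denote by $\Nrd$ and $\Trd$ the reduced norm and trace, with values in $K$, and by $O_K$ the integral closure of $O$ in $K$. The relative elementary group of an ideal $I$ of a ring $B$ is written $\EL_n(B,I)$.

\paragraph{Group shifts and additive CA}
Let $G$ be a finite abelian group killed by $m$, and put
\[
R_{m,d}=(\Z/m\Z)[x_1^{\pm1},\dots,x_d^{\pm1}].
\]
An \emph{abelian group shift} is a closed shift-invariant subgroup of $G^{\Z^d}$. It is of finite type~\cite{KS}, so it is given by a finite window $\Omega\subset\Z^d$ and a subgroup of allowed patterns in $G^\Omega$. Its Pontryagin dual is the quotient of the $R_{m,d}$-module $\widehat G[\Z^d]$ by the submodule generated by the characters of $G^\Omega$ that vanish on the allowed patterns.

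An \emph{additive CA} is a continuous endomorphism of $G^{\Z^d}$ commuting with the shifts. It is given by its local rule, and it makes $\widehat G[\Z^d]$ a module over $R_{m,d}[T]$. A \emph{linear CA over $\F_q$} is an $\F_q$-linear one with $G=\F_q^n$; it is described by an $n\times n$ matrix of Laurent polynomials. By duality, two group shifts, or two additive CA, are algebraically conjugate if and only if their modules are isomorphic.

\section{Results}

\begin{definition}[Admissible Ring]
A finitely generated commutative ring $C$ is \emph{admissible} if it has positive characteristic, has Krull dimension at most $2$, and the Artinian ring $C_\fp$ is a principal ideal ring for every prime $\fp$ of dimension $2$.
\end{definition}

\begin{example}\label{ex}
The following finitely generated rings of positive characteristic are admissible:
\begin{enumerate}
\item[$(i)$] every ring of dimension at most $1$;
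\item[$(ii)$] $R_{m,2}$ and $(\Z/m\Z)[x_1,x_2]$, since the maximal ideal of each relevant local ring is generated by a prime divisor of $m$;
\item[$(iii)$] $A[T]/(\chi)$, where $A$ is reduced of dimension at most $2$ and $\chi$ is monic, since each relevant local ring is a localization of $K[T]/(\chi)$ for a field $K$.
\end{enumerate}
\end{example}

Our main result is the following. Its proof occupies Section~\ref{sec:proof}.

\begin{theorem}\label{main}
There is an algorithm which, given an admissible ring $C$ and two finitely generated $C$-modules, decides whether they are isomorphic.
\end{theorem}

We begin the applications with matrices.

\begin{corollary}\label{matrices}
Let $A$ be a finitely generated commutative ring of positive characteristic that either has dimension at most $1$, or is reduced of dimension $2$. It is decidable, uniformly in $A$ and $n$, whether two $n\times n$ matrices over $A$ are conjugate under $\GL_n(A)$. In particular, $\GL_n(\F_q[x_1,x_2])$ and $\GL_n(\F_q[x_1^{\pm1},x_2^{\pm1}])$ have solvable conjugacy problem.
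\end{corollary}
\begin{proof}
Conjugate matrices have the same characteristic polynomial. Two matrices with characteristic polynomial $\chi$ define two structures of $A[T]/(\chi)$-module on $A^n$, and the matrices are conjugate exactly when these modules are isomorphic. The ring is admissible by Example~\ref{ex}.
\end{proof}

\begin{corollary}
Algebraic conjugacy is decidable for additive CA on $\Z$ over arbitrary finite abelian groups, and for additive CA on $\Z^2$ over finite abelian groups of squarefree exponent. The latter class contains all two-dimensional linear CA over finite fields.
\end{corollary}
\begin{proof}
Let $m$ be the least common multiple of the exponents of the two alphabets. The Cayley--Hamilton theorem gives a monic $\chi\in R_{m,d}[T]$ killing both dual modules. The ring $R_{m,d}[T]/(\chi)$ is admissible, by Example~\ref{ex}$(i)$ if $d=1$, and by Example~\ref{ex}$(iii)$ if $d=2$ and $m$ is squarefree.
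\end{proof}

If the conjugacy is required to be $\F_q$-linear, Corollary~\ref{matrices} applies instead. Two-dimensional additive CA over $(\Z/4\Z)^n$ are not covered in general. For group shifts no restriction on the alphabet is needed.

\begin{corollary}
Algebraic conjugacy is decidable for abelian group shifts on $\Z^2$.
\end{corollary}
\begin{proof}
Both duals are modules over $R_{m,2}$ for a suitable $m$, and this ring is admissible by Example~\ref{ex}$(ii)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We rely on five known facts.
\begin{enumerate}
\item[(F1)] A finitely generated algebra $S$ of dimension at most $2$ over a finite field has stable rank at most $2$~\cite[\S17]{VS}. Hence stably free $S$-modules are free. Also $\SL_r(S)\to\SL_r(S/I)$ is onto for every ideal $I$: lift the first row to a unimodular row, complete it to a matrix, and use induction on $r$.

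\item[(F2)] The split unipotent $F$-groups are the algebraic groups whose underlying variety is an affine space. Their quotients and extensions are split, and so is any subgroup generated by images of affine spaces passing through the identity. A commutative split group killed by $p$ is a vector group. If $G_1$ is a split normal subgroup of a split group $G$, then $G\cong(G/G_1)\times G_1$ as varieties over $G/G_1$. See~\cite[IV.4]{DG} and~\cite[Appendix~B]{CGP}.

\item[(F3)] Let $A$ be a central simple algebra over a global function field $K$. Then $\Nrd:A^\times\to K^\times$ is onto~\cite{We}. If a finite set of places contains a place $w$ such that $A\otimes K_w$ is not a division algebra, then $\SL_1(A)$ has strong approximation outside that set~\cite{Pr}.

\item[(F4)] Let $B$ be an order in a semisimple $F$-algebra and let $0\ne g\in O$. For some $0\neq\lambda\in O$, the group $\EL_3(B,gB)$ contains every $3\times3$ matrix over $B$ that has reduced norm $1$ and is congruent to the identity modulo $\lambda$. For maximal orders this is the congruence subgroup property~\cite{BR}, together with the finiteness of the index of $\EL_3(B,gB)$ in the norm-one group~\cite{Ma}. The general case follows because $\EL_3(B,gB)\supset\EL_3(B',g'B')$ for a maximal order $B'\supset B$ and a suitable $g'\ne0$.

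\item[(F5)] Let $X$ be an integral normal projective surface over a finite field. Let $A_0(X)\subset K_0(X)$ be generated by the classes of the regular closed points. Then $A_0(X)$ is finitely generated of rank one, and sending a point to its Frobenius element identifies its profinite completion with $\pi_1^{\mathrm{ab}}(X_{\mathrm{reg}})$. This is the class field theory of Ghosh and Krishna~\cite{GK} for the Chow group of zero-cycles, combined with Bloch's formula~\cite{GK,BKS}, which identifies that group with $A_0(X)$.
\end{enumerate}

We start with the degree estimate. An $F$-homomorphism $\psi:\Ga^j\to\Ga^s$ has the form $\psi(v)=\sum_iP_i(v_i)$, where the $P_i$ are additive polynomials with coefficients in $F^s$. Call $\psi$ \emph{dominant} if every $P_i$ is nonzero, say with leading term $\ell_iv_i^{q_i}$, and $\sum_i\ell_iv_i^{q_i}\ne0$ for all $v\in F^j\setminus\{0\}$. Here the $q_i$ are powers of $p$, and $j=0$ is allowed.

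\begin{lemma}\label{degree}
Dominance is decidable. If $\psi$ is dominant and $u\in F^s$, one can compute an upper bound on $\deg v$ for the solutions of $\psi(v)=u$. After an automorphism of $\Ga^j$, every $\psi$ becomes a coordinate projection followed by a dominant homomorphism.
\end{lemma}
\begin{proof}
Let $q=\max q_i$. The vectors $(v_i^{q_i})_i$ form the finite-dimensional $\F_p(t^q)$-space $\prod_i\F_p(t^{q_i})$. Dominance says that the linear map $(w_i)\mapsto\sum\ell_iw_i$ is injective on this space, which is decidable.

If the map is injective, compute a linear left inverse. It raises degrees by at most a computable constant $\kappa$, because the terms of an expansion in the basis $1,t,\dots,t^{q-1}$ of $F$ have distinct degrees modulo $q$. Put $\mu=\max_iq_i\deg v_i$. Then $\sum\ell_iv_i^{q_i}$ has degree at least $\mu-\kappa$. The other terms of $\psi(v)$ have degree at most $\kappa'+\max(0,\mu/p)$, with $\kappa'$ computable. Thus $\psi(v)=u$ implies
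\[
\mu-\kappa\le\max\bigl(\deg u,\ \kappa'+\max(0,\mu/p)\bigr),
\]
which bounds $\mu$.

For the last assertion, choose additive coordinates minimizing $\sum_{P_i\ne0}q_i$, and ignore the variables with $P_i=0$. Suppose that $\sum\ell_i\alpha_i^{q_i}=0$ with $\alpha\ne0$. Among the indices with $\alpha_i\neq0$, let $k$ have the largest $q_k$. Substitute $\alpha_kv_k$ for $v_k$, and $v_i+\alpha_iv_k^{q_k/q_i}$ for each other $v_i$ with $\alpha_i\ne0$. This automorphism cancels the term in $v_k^{q_k}$ and leaves the other $P_i$ unchanged, contradicting minimality.
\end{proof}

\begin{lemma}\label{unipotent}
Let $D$ be a commutative $F$-algebra, and regard $U=1+\rad D$ as an algebraic $F$-group. Suppose given a split unipotent group $G=\mathbb A^m$, a homomorphism $\varphi:G\to U$, a polynomial map $\Pi:G\to\mathbb A^n$ with a polynomial left inverse, and $u\in U(F)$. It is decidable whether some $w\in G(F)$ satisfies $\varphi(w)=u$ and $\Pi(w)\in O^n$.
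\end{lemma}
\begin{proof}
Put $U_l=1+(\rad D)^l$. We use downward induction on $l$, assuming $\varphi(G)\subset U_l$. We may assume $u\in U_l$. The left inverse of $\Pi$ shows that any given polynomial function on $G$ has a computable common denominator on the set $\Pi^{-1}(O^n)$.

If $U_l$ is trivial, only the condition $\Pi(w)\in O^n$ remains. Once the denominators of $w$ are cleared, this is a congruence condition, and it is decided by a finite check.

Otherwise let $\psi:G\to U_l/U_{l+1}\cong\Ga^s$ be induced by $\varphi$. By (F2), commutators and $p$-th powers generate a split subgroup of $G$, and the quotient is a vector group. The map $\psi$ factors through that quotient. By Lemma~\ref{degree} and (F2), there are polynomial coordinates $(v,w')$ on $G$ such that $v:G\to\Ga^j$ is a homomorphism and $\psi=\psi'\circ v$ with $\psi'$ dominant. We find such coordinates by search.

For a solution $w$, the vector $v(w)$ has bounded denominators, and it has bounded degree by Lemma~\ref{degree}. So it belongs to a computable finite set. For each $v_0$ in this set with $\psi'(v_0)=uU_{l+1}$, let $w_0=(v_0,0)$. The subgroup $G_1=\{v=0\}$ is an affine space, and $\varphi(G_1)\subset U_{l+1}$. It remains to look for $w_1\in G_1(F)$ with
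\[
\varphi(w_1)=\varphi(w_0)^{-1}u,\qquad \Pi(w_0w_1)\in O^n .
\]
The induction hypothesis decides this.
\end{proof}

The next two lemmas concern semisimple algebras. The first makes explicit the level in (F4) for the matrices we need.

\begin{lemma}\label{level}
Given an order $B$ in a semisimple $F$-algebra and $0\ne g\in O$, one can compute a nonzero multiple $g_1$ of $g$ with the following property: if $u\in1+g_1B$ and $\Nrd u=1$, then $\diag(u,1,1)\in\EL_3(B,gB)$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ be an $O$-basis of $B$, and let $B^0=B\cap\ker\Trd$. The reduced trace is onto the centre $K$, and its kernel is spanned by the additive commutators $[b,y]=by-yb$. Hence we can find by search a nonzero multiple $h$ of $g$ such that $B[1/h]$ is an Azumaya algebra over $O_K[1/h]$ and
\[
hO_K\subset\Trd(B),\qquad hB^0\subset\textstyle\sum_i[b_i,B].
\]
We show that $g_1=h^5$ works. By (F4), it is enough to show that $\diag(u,1,1)$ belongs to the relative elementary group modulo every nonzero element of $O$. By the Chinese remainder theorem we may treat separately the powers of $h$ and the powers of primes not dividing $h$.

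Modulo a power of a prime not dividing $h$, the ring $B$ is a product of matrix rings over finite commutative local rings, and $g$ is a unit. There every matrix of determinant $1$ is elementary.

Now work in the $h$-adic completion. Let $u=1+h^jz$ have reduced norm $1$, with $j\ge5$. Expanding the norm gives $\Trd z\equiv0\pmod{h^j}$. So $z$ is congruent modulo $h^{j-1}$ to an element of trace zero, and therefore
\[
hz\equiv\textstyle\sum_i[b_i,y_i]\pmod{h^j}
\]
for suitable integral $y_i$. Put $\xi_i=1+h^2b_i$ and $\eta_i=1+h^{j-3}y_i$. Then
\[
\xi_i\eta_i\xi_i^{-1}\eta_i^{-1}=1+h^{j-1}[b_i,y_i]\,\xi_i^{-1}\eta_i^{-1}\equiv1+h^{j-1}[b_i,y_i]\pmod{h^{j+1}}.
\]
The product of these commutators is thus congruent to $u$ modulo $h^{j+1}$. Divide $u$ by this product and repeat. Modulo any power of $h$, the original $u$ is then a product of commutators of units congruent to $1$ modulo $g$. The relative Whitehead lemma~\cite[Chapter~V]{Ba} completes the proof.
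\end{proof}

\begin{lemma}\label{norm}
Let $A$ be a simple $F$-algebra with centre $K$. Given a lattice $\Lambda\subset A$, an element $a\in A$ and $\omega\in K^\times$, it is decidable whether $a+\Lambda$ contains an element of reduced norm $\omega$.
\end{lemma}
\begin{proof}
After scaling, $a+\Lambda$ lies in an order and $\omega\in O_K$. Run three searches in parallel.

The first looks for a solution. The second looks for $0\ne\lambda\in O$ such that no element of $a+\Lambda$ has norm congruent to $\omega$ modulo $\lambda O_K$; for each $\lambda$ this is a finite check. The third fixes a $K$-basis of $A$ and looks for an integer $j$ such that, at every place $w$ above infinity, the form $\Nrd$ has no primitive zero modulo the $j$-th power of the maximal ideal. Such a $j$ bounds the coordinates of every solution at all these places. Only finitely many elements of $a+\Lambda$ then remain, and we test them.

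If all the $A\otimes K_w$ with $w$ above infinity are division algebras, the third search halts by compactness. Suppose they are not, and suppose the second search never halts. By compactness there is a solution in the completion of $a+\Lambda$ at every prime of $O$. By (F3), the variety $\Nrd=\omega$ has a rational point and satisfies strong approximation. Hence $a+\Lambda$ contains a solution, and the first search halts.
\end{proof}

We can now solve the one-dimensional problem. Let $B$ be an order in an arbitrary $F$-algebra $\cA$. Let $Q\subset\cA$ be a lattice that is a right $B$-module and is principal locally at every prime of $O$. Let $D$ be a commutative $F$-algebra, let $\cV$ be a finitely generated projective $D$-module, and let $\cA\to\End_D(\cV)$ be a homomorphism of $F$-algebras. Write $d(a)$ for the determinant of $a\in\cA$ acting on $\cV$.

\begin{lemma}\label{curve}
Given these data, $0\ne g\in O$, $a_0\in Q$, $c\in D^\times$ and a finitely generated subgroup $\Delta\subset D^\times$, one can decide whether $Q$ has a generator $a$ such that
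\[
a\equiv a_0\pmod{gQ},\qquad d(a)\in c\Delta,
\]
and find one if it does.
\end{lemma}
\begin{proof}
Call a generator of $Q$ \emph{good} if it is congruent to $a_0$ modulo $gQ$. Bars denote images in $\cA/\rad\cA$, whose centre is $K$. Put $\fn=B\cap\rad\cA$ and $H=d(1+g\fn)$. Since the radical is nilpotent, every generator of $\bar Q$ in $\bar a_0+g\bar Q$ lifts to a good generator.

Let $g_1$ be given by Lemma~\ref{level} for $\bar B$ and $g$. Compute finitely many elements of $1+g_1\bar B$ generating a subgroup $Z$ of finite index in $O_K^\times$. Lift them to units $z_1,\dots,z_s\in1+gB$.

The reduced norms of the local generators of $\bar Q$ define a fractional ideal of $O_K$. An element of $\bar Q$ is a generator exactly when its norm generates this ideal. If the ideal is not principal, the answer is negative. Otherwise compute a finite set $\Omega$ representing its generators modulo $\Nrd Z$.

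For each $\omega\in\Omega$ and each coset of $g_1\bar Q$ in $\bar a_0+g\bar Q$, decide whether the coset contains an element of norm $\omega$. To do so, split it into finitely many cosets of $\bigoplus_i(g_1\bar Q\cap A_i)$, where the $A_i$ are the simple factors, and apply Lemma~\ref{norm} to each factor. In each positive case find such an element and lift it to a good generator. This gives a finite list $b_1,\dots,b_n$.

We claim that the values of $d$ on good generators form the set
\begin{equation}\label{values}
\bigcup_{j=1}^n d(b_j)\,\langle d(z_1),\dots,d(z_s)\rangle\,H .
\end{equation}
All these values are clearly attained. Conversely, let $a$ be good. After multiplying $a$ by powers of the $z_i$, we may assume that, for some $j$, the elements $\bar a$ and $\bar b_j$ have the same norm and agree modulo $g_1\bar Q$. Then $u=b_j^{-1}a$ is a unit in $1+gB$, and Lemma~\ref{level} gives $\diag(\bar u,1,1)\in\EL_3(\bar B,g\bar B)$. Lift this matrix to $\varepsilon\in\EL_3(B,gB)$. Since $gB\cap\fn=g\fn$,
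\[
\varepsilon^{-1}\diag(u,1,1)\in1+M_3(g\fn).
\]
By row reduction, this is a product of elementary matrices and of diagonal matrices with entries in $1+g\fn$. Elementary matrices have determinant $1$ on $\cV^3$, so $d(u)\in H$. This proves the claim.

By~\eqref{values}, it remains to decide finitely many statements $c'\in\Delta'H$, with $\Delta'\subset D^\times$ finitely generated. The radical of $\cA$ acts nilpotently on $\cV$, so $d$ maps the algebraic group $1+\rad\cA$ into $U=1+\rad D$. In particular $H\subset U$.

The algebra $D/\rad D$ is a product of global function fields. Using divisors, we can compute the multiplicative relations among finitely many of its units. So we can decide whether $c'\Delta'$ meets $U$, find a point of the intersection, and find generators of $\Delta'\cap U$. The last group is finite, because $U$ is abelian of finite exponent. Hence $c'\Delta'\cap U$ is a computable finite set.

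Test each of its elements for membership in $H$ by Lemma~\ref{unipotent}, with $G=1+\rad\cA$ and with $\Pi$ given by the coordinates in an $O$-basis of $g\fn$. If the answer is positive, a generator is found by search.
\end{proof}

We turn to surfaces. In the next two lemmas, $S$ is a normal domain of dimension $2$, finitely generated over $\F_p$.

\begin{lemma}\label{units}
One can compute a finite set of generators of $S^\times$.
\end{lemma}
\begin{proof}
Construct a smooth projective surface containing the regular locus of $\Spec S$ as the complement of irreducible curves $Y_1,\dots,Y_b$. By normality, the units of $S$ are the rational functions whose divisors are supported on these curves.

Consider the group of divisors $\sum n_iY_i$ orthogonal to every $Y_i$ and to a fixed ample divisor. It is computable and contains the divisors of all units. By the Hodge index theorem its elements are numerically trivial. Since the base field is finite, they have finite order in the Picard group. We therefore find by search principal multiples of the members of a basis.

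Finitely many cosets remain. A numerically trivial divisor is principal exactly when its line bundle has a nonzero global section, so we can test each coset. Finally we add the finitely many nonzero constants.
\end{proof}

\begin{lemma}\label{free}
It is decidable whether a finitely generated projective $S$-module $W$ with trivial determinant is free.
\end{lemma}
\begin{proof}
Freeness is semidecidable, by searching for a basis. We show that non-freeness is semidecidable too.

Let $r$ be the rank. By general position~\cite{EE}, there are $r-1$ elements of $W$ that are linearly independent outside a finite set of regular closed points. Find them by search. They give an exact sequence $0\to S^{r-1}\to W\to I\to0$, where $I$ is an ideal and $S/I$ is supported on that finite set. Thus $r-[W]\in K_0(S)$ is the class of a computable zero-cycle $z$ on the regular locus. By (F1), $W$ is free exactly when this class is zero.

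Construct a normal projective compactification $X$ of $\Spec S$ that is regular along the boundary curve $Y$. We claim that the kernel of $A_0(X)\to K_0(S)$ is generated by the closed points of $Y$. By localization~\cite{TT}, an element of the kernel is a combination of such points and of structure sheaves of components of $Y$. Modulo those points it equals $[\mathcal O_{Y_+}]-[\mathcal O_{Y_-}]$, for two effective divisors $Y_\pm$ supported on $Y$. Elements of $A_0(X)$ have trivial determinant, so $Y_+$ and $Y_-$ are linearly equivalent. The difference is then zero in $K_0(X)$, which proves the claim.

By (F5), $W$ is therefore not free exactly when there is a finite abelian \'etale cover of $X_{\mathrm{reg}}$ in which all closed points of $Y$ split completely and in which $z$ has nontrivial Artin symbol. Enumerate the finite abelian extensions of the function field and normalize $X$ in each. \'Etaleness over $X_{\mathrm{reg}}$ can be checked, and the Artin symbol can be computed. By the Chebotarev theorem, all closed points of $Y$ split completely exactly when the generic points and the finitely many singular points of $Y$ do. This too can be checked.
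\end{proof}

We now prepare the reduction. Let $C$ be admissible of characteristic $p^k$, and let $M,N$ be finitely generated $C$-modules that are isomorphic locally at every maximal ideal. Put
\[
E=\End_C(M),\qquad P=\Hom_C(M,N).
\]
Then $P$ is a right $E$-module, free of rank one locally on $\Spec C$, and its generators are the isomorphisms $M\to N$.

At a prime $\fp$ of dimension $2$, admissibility makes $M_\fp$ a direct sum of cyclic modules. Hence $E_\fp/\rad E_\fp$ is a product of matrix rings over the residue field of $\fp$. This is the only use of the principal ideal hypothesis. As $p$ is nilpotent, an element generates $P$ exactly when it generates $P/pP$. From now on, $C,E,P$ denote their reductions modulo $p$.

For each of the matrix rings just described, let $r_i$ be its size and let $S_i$ be the normalization of the corresponding $C/\fp$. Put
\[
S=\prod_iS_i,\qquad L=\prod_iS_i^{r_i},\qquad\Gamma=\End_S(L).
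\]
The product may be empty. Spreading out from the primes of dimension $2$, we find by search such a ring $\Gamma$ together with:
\begin{enumerate}
\item[-] an element $f\in C$ that lies in no prime of dimension $2$ and is a unit in no $S_i$;
\item[-] a surjective $C$-algebra homomorphism $\rho:E[1/f]\to\Gamma[1/f]$ with nilpotent kernel;
\item[-] a generator $a_1$ of $P[1/f]$.
\end{enumerate}
Extend $\rho$ to $P$ by $\rho(a_1h)=\rho(h)$. By Nakayama's lemma,
\begin{equation}\label{gen}
a\text{ generates }P\iff a\text{ generates }P/fP\text{ and }\rho(a)\in\Gamma[1/f]^\times .
\end{equation}

Let $V=\rho(E)L$. This is a finitely generated torsion-free $S$-module on which $E$ acts, and $V[1/f]=L[1/f]$. Let $J$ be the ideal of those elements of $C$ whose action on $V$ factors through a free $S$-module. It is the annihilator of $\mathrm{Ext}^1_S(V,V')$, where $V'$ is a first syzygy of $V$, so it is computable. Since $S$ is normal, $V$ is locally free outside finitely many closed points, all of which contain $f$. Thus $C/J$ is finite and $J$ contains a power of $f$. Fix $e\geq1$ with
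\[
f^e\in J,\qquad f^{e-1}\Gamma\subset\rho(E).
\]

A subscript $*$ denotes semilocalization at the finitely many one-dimensional primes of $C$ containing $f$. Find $a_*\in P$ generating $P_*$. If $a$ generates $P$, then $\det\rho(a)$ is a unit of $S[1/f]$. Moreover it has the same valuation as $\det\rho(a_*)$ at every height-one prime of $S$ containing $f$, because $a$ and $a_*$ differ by a unit of $E_*$.

By Lemma~\ref{units} and linear algebra over $\Z$, we can decide whether some $\nu\in S[1/f]^\times$ has these valuations. If none does, $P$ has no generator. Otherwise fix such a $\nu$ and put
\[
\delta(a)=\nu^{-1}\det\rho(a)\qquad(a\in P).
\]
This element lies in $S[1/f]$. Writing $a=a_*h$ with $h\in E_*$, and computing $\det\rho(h)$ on $V_*$, shows that it also lies in $S_*$. By normality, $\delta(a)\in S$.

A subscript $\circ$ denotes localization at $1+fC$. If $a\in P$ generates $P/fP$, then it generates $P_\circ$, and $\rho(a)$ is invertible over $S_\circ[1/f]$. Define
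\[
W(a)=L[1/f]\cap\rho(a)L_\circ .
\]
This projective $S$-module is obtained by gluing $L[1/f]$ and $\rho(a)L_\circ$. It is computable, since the gluing already takes place over $S[1/f]$ and $S[1/f']$ for some $f'\in1+fC$.

\begin{lemma}\label{criterion}
The module $P$ has a generator if and only if some $a\in P$ satisfies
\begin{enumerate}
\item[$(i)$] $a$ generates $P/fP$;
\item[$(ii)$] $\delta(a)$ is congruent modulo $f^eS$ to a unit of $S$;
\item[$(iii)$] $W(a)\cong L$.
\end{enumerate}
Every generator satisfies all three conditions. Conditions $(i)$ and $(ii)$ imply that $W(a)$ has trivial determinant.
\end{lemma}
\begin{proof}
For a generator $a$ we have $\delta(a)\in S^\times$ and $W(a)=\rho(a)L$. Under $(i)$ and $(ii)$ we have $\delta(a)\in S_\circ^\times$, so $\det W(a)=S[1/f]\cap\nu S_\circ=\nu S$.

Assume all three conditions, and write $W(a)=\gamma L$. Then $\gamma\in\Gamma[1/f]^\times$ and $\beta=\gamma^{-1}\rho(a)\in\Gamma_\circ^\times$. We have $\det\beta=\delta(a)\,\nu/\det\gamma$, and so
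\[
\nu/\det\gamma\in S[1/f]^\times\cap S_\circ^\times=S^\times .
\]
By $(ii)$, $\det\beta$ is congruent modulo $f^e$ to a unit of $S$. By (F1), $\beta$ is then congruent modulo $f^e$ to some $\beta_0\in\Gamma^\times$. Replacing $\gamma$ by $\gamma\beta_0$, we may assume
\[
\beta^{-1}\in1+f^e\Gamma_\circ\subset1+f\rho(E)_\circ .
\]
It follows that
\[
\gamma-\rho(a)=\rho(a)(\beta^{-1}-1)\in f\rho(P)_\circ\cap f\rho(P)[1/f]=f\rho(P).
\]
Thus $\gamma=\rho(a')$ for some $a'\in a+fP$. By~\eqref{gen}, $a'$ generates $P$.
\end{proof}

There may be infinitely many classes modulo $f^e$ satisfying $(i)$ and $(ii)$. The next lemma shows that only finitely many need to be tested for $(iii)$.

\begin{lemma}\label{finite}
Suppose that $a$ and $a'$ generate $P/fP$ and that $a'\equiv a\pmod{JP}$. Then $W(a)\cong L$ if and only if $W(a')\cong L$.
\end{lemma}
\begin{proof}
Write $a'=ah$, where $h\in1+JE_\circ$ is a unit. By the definition of $J$, the automorphism $\rho(h)$ of $V_\circ$ has the form $1+\beta\alpha$, with $\alpha:V_\circ\to S_\circ^n$ and $\beta:S_\circ^n\to V_\circ$. The matrix $1+\alpha\beta$ belongs to $\GL_n(S_\circ)$, its inverse being $1-\alpha(1+\beta\alpha)^{-1}\beta$.

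After inverting $f$, both modules are projective, and $1+\beta\alpha$ and $1+\alpha\beta$ have the same class in $K_1(S_\circ[1/f])$. This follows from the two block triangular decompositions of $\left(\begin{smallmatrix}1&\beta\\-\alpha&1\end{smallmatrix}\right)$. So the class of $\rho(h)$ comes from $K_1(S_\circ)$.

The Mayer--Vietoris homomorphism $\partial:K_1(S_\circ[1/f])\to K_0(S)$ vanishes on the image of $K_1(S_\circ)$, and $\partial[\rho(a)]=[W(a)]-[L]$. Hence $[W(a')]=[W(a)]$ in $K_0(S)$. Apply (F1) to each factor of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Chinese remainder theorem, we may assume that $C$ has characteristic $p^k$. Let $M,N$ be the given modules.

We first decide whether they are locally isomorphic. If they are, there are finitely many maps $M\to N$ such that, at each maximal ideal, one of them is an isomorphism. This is semidecidable by computing annihilators of kernels and cokernels. Suppose instead that $M_\fm\not\cong N_\fm$ for some $\fm$. Then the finite modules $M/\fm^nM$ and $N/\fm^nN$ are non-isomorphic for some $n$, which is also semidecidable. Indeed, otherwise K\"onig's lemma would give an isomorphism of the completions. Approximating it and its inverse modulo $\fm$ would give surjections in both directions between $M_\fm$ and $N_\fm$, and these would be isomorphisms.

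Assume that $M$ and $N$ are locally isomorphic, and construct the data above. If $\nu$ does not exist, answer no. Since $C/f^eC$ has dimension at most $1$, we can choose $t\in C$ making it a finite $O$-algebra. Put
\[
B_0=E/f^eE,\qquad Q_0=P/f^eP,
\]
and let $B$ and $Q$ be their quotients by $O$-torsion. Choose $0\ne g\in O$ that kills these torsion submodules and maps into $J$. This is possible because $C/J$ is finite. Set
\[
\cA=E_*/f^eE_*,\qquad D=S_*/f^eS_*,\qquad \cV=V_*/f^eV_* .
\]
Then $\cA=B\otimes_OF$, the module $\cV$ is projective over $D$, and $a_*$ identifies $Q$ with a locally principal lattice in $\cA$.

Since $S$ is normal, $S/f^eS$ embeds in $D$. The image of $\delta(a)$ in $D$ is the image of $\delta(a_*)$ times $d(a)$, where $a$ is viewed in $Q\subset\cA$. So condition $(ii)$ of Lemma~\ref{criterion} reads $d(a)\in c\Delta$. Here $c$ is the inverse of the image of $\delta(a_*)$, and $\Delta$ is the image of $S^\times$, whose generators are given by Lemma~\ref{units}.

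For each of the finitely many generators of $Q_0/gQ_0$, choose a representative $a_0\in Q_0$ and apply Lemma~\ref{curve} to its image in $Q$. If a generator of $Q$ is returned, lift it to $a_0+gQ_0$. This lift generates $Q_0$ modulo $g$, and also after inverting $g$, so it generates $Q_0$. Lift it further to $a\in P$. Then $a$ satisfies $(i)$ and $(ii)$ of Lemma~\ref{criterion}, and Lemma~\ref{free}, applied to each factor of $S$, decides $(iii)$. Answer yes if one of these elements satisfies $(iii)$, and no otherwise.

A positive answer is correct by Lemma~\ref{criterion}. Conversely, suppose that $M\cong N$, and let $a'$ generate $P$. For the class of $a'$ in $Q_0/gQ_0$, Lemma~\ref{curve} returns a solution. The resulting element $a$ satisfies
\[
a-a'\in gP+f^eP\subset JP .
\]
Since $W(a')\cong L$, Lemma~\ref{finite} gives $W(a)\cong L$, and the algorithm answers yes.
\end{proof}

\end{document}
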